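\documentclass[11pt]{article}
\usepackage{fullpage,amsfonts,amssymb,amsmath,amsthm}
\usepackage[breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\BC}{\{0,1\}}

\begin{document}

\title{A short proof of the almost quadratic gap between\\ partition complexity and query/communication complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the almost quadratic separations of Ambainis and Kokainis and of Kothari. The proof also reduces the loss to a polylogarithmic factor:
\begin{itemize}
\item
For every $k$, we define a total Boolean function with deterministic query complexity $D(f)\geq 4^k$ and subcube partition complexity $D^{sc}(f)\leq (k+1)^2 2^k$. Hence $D(f)=\tilde\Omega((D^{sc}(f))^2)$.
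\item
By the lifting theorem of G\"o\"os, Pitassi and Watson, this gives two-party functions $h$ whose deterministic communication complexity and partition number satisfy $D^{cc}(h)=\tilde\Omega(\log^2\chi(h))$.
\end{itemize}
The function is a binary AND-OR tree with pointers stored in its leaves. Each of the two query bounds follows from one induction on this tree.
\end{abstract}

\section{Introduction}

The leaves of a decision tree for $f$ split the Boolean cube into subcubes on which $f$ is constant. The {\em subcube partition complexity} $D^{sc}(f)$ \cite{FKW,KRS} measures how few variables per subcube suffice when the partition need not come from a tree. In communication complexity, the same role is played by the {\em partition number} $\chi(h)$, the least number of monochromatic rectangles that partition the inputs of $h$. Both measures determine the deterministic complexity up to a square \cite{BW,Yao79,AUY83}:
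\begin{equation}\label{eq:known}
D^{sc}(f)\leq D(f)\leq (D^{sc}(f))^2, \qquad \log\chi(h)\leq D^{cc}(h)=O(\log^2\chi(h)).
\end{equation}

Is the square necessary? Savick\'y \cite{Sav02} found a polynomial gap between $D$ and $D^{sc}$. G\"o\"os, Pitassi and Watson \cite{GPW15} reached the exponent $1.5$ and transferred it to communication complexity. Ambainis and Kokainis \cite{AK15} and Kothari \cite{Kot15} then obtained the exponent $2-o(1)$; their joint paper is \cite{AKK16}.

These last two proofs use the same construction, and we know of no simpler one in the literature. It repeats three operations: composition with OR, the cheat-sheet transformation of Aaronson, Ben-David and Kothari \cite{ABK}, and composition with AND. Five complexity measures and the input length are tracked through every operation. Stage $m$ of the construction gives the exponent $2-\frac1m$, and $m$ is finally allowed to grow.

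For partitions of $f^{-1}(1)$ alone, short constructions of quadratic gaps (some up to logarithmic factors) are known \cite{GPW15,BBGJK,Pab26,BK26}. They do not give the theorem above, which needs a good partition of $f^{-1}(0)$ as well. Indeed, the point of the functions in \cite{BBGJK,Pab26,BK26} is that some 0-inputs have only long certificates.

We prove the theorem directly, in the stronger form
\[ D(f)=\Omega\bigl((D^{sc}(f))^2/\log^4 D^{sc}(f)\bigr). \]
The proof needs no cheat sheets, no composition theorem and no passage from a large alphabet to bits. To our knowledge, a separation that is quadratic up to a polylogarithmic factor has not appeared before.

We start from the binary AND-OR tree with $4^k$ leaves. A decision tree must read all of its leaves. Its minimal certificates have size only $2^k$, but they overlap, because an OR gate may be true for two reasons. To remove the overlaps we run a tournament on the tree, in which every node has at most one {\em winner} among the leaves below it. At an OR gate the left child has priority, and the winner of the right child advances only if it points to a 0-certificate for the left child. The pointer singles out one such certificate, and it is about as short as the certificate itself. The partition cost therefore roughly doubles every two levels, while the number of leaves grows fourfold. An adversary can still keep the outcome open, by arranging that the only possible winner of a subtree is its last unread leaf.

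Several ingredients come from earlier work. Making a certificate unambiguous with pointers to zeros, and hiding the pointers in the last cell that is queried, are ideas of \cite{GPW15}, developed further in \cite{ABB}. G\"o\"os \cite{Goo15} used pointers in a recursive construction of unambiguous certificates. Alternating AND and OR to balance the two sides of the partition is from \cite{AK15,Kot15}, and so is the way we count the cost of an AND gate. The adversary for the plain AND-OR tree is classical (see \cite{SW86}). A unique winner whose certificate disqualifies its rivals also appears in \cite{BK26,OAI26}, for other separations. What we add is the tournament of Definition~\ref{def:f}, in which one pointer per gate takes the place of the cheat sheets.

\section{Preliminaries}

Logarithms are to base 2. The notation $\tilde\Omega(t)$ stands for $\Omega(t/\log^c t)$ with a constant $c$.

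\subsection{Complexity measures for Boolean functions}

{\bf Deterministic query complexity.}
For $f:\BC^n\to\BC$, we write $D(f)$ for the least depth of a decision tree that computes $f$ by querying input bits.

\smallskip
{\bf Subcube partitions.}
A {\em subcube} is the set of all strings in $\BC^n$ that take given values on some of the variables. For a set $E\subseteq\BC^n$, let $UP(E)$ be the least $d\geq 0$ such that $E$ is a disjoint union of subcubes, each fixing at most $d$ variables. The subcube partition complexity of $f$ is
\[ D^{sc}(f)=\max\{UP(f^{-1}(0)),\,UP(f^{-1}(1))\}. \]

We write $\sqcup$ for a union of disjoint sets. We will use two rules:
\begin{equation}\label{eq:rules}
UP(E\sqcup F)\leq\max\{UP(E),UP(F)\},\qquad UP(E\cap F)\leq UP(E)+UP(F).
\end{equation}
For the first, take the subcubes of both partitions. For the second, take all nonempty intersections of a subcube from the partition of $E$ with a subcube from the partition of $F$.

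\subsection{Communication complexity}

For $h:X\times Y\to\BC$, we write $D^{cc}(h)$ for the least worst-case number of bits exchanged by a deterministic protocol that computes $h(x,y)$ when one party holds $x$ and the other holds $y$. The partition number $\chi(h)$ is the least number of sets $A\times B$ that partition $X\times Y$ and on each of which $h$ is constant.

\section{Results}

\begin{theorem}\label{th:main}
For every $k\geq1$ there is a total Boolean function $f_k$ of $4^k(2^{k+1}-1)$ variables with
\[ D(f_k)\geq 4^k \qquad\text{and}\qquad D^{sc}(f_k)\leq (k+1)^2\,2^k. \]
Consequently, $D(f_k)=\Omega\bigl((D^{sc}(f_k))^2/\log^4 D^{sc}(f_k)\bigr)$, and in particular $D(f_k)=\Omega\bigl((D^{sc}(f_k))^{2-o(1)}\bigr)$.
\end{theorem}

\begin{proof}
Take a complete binary tree of height $2k$. Its $4^k$ leaves have height 0. The nodes of odd height are AND gates, and the other internal nodes are OR gates. The {\em cuts} of a node are sets of leaves, defined recursively:
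\begin{itemize}
\item the only cut of a leaf $\ell$ is $\{\ell\}$;
\item a cut of an AND gate is a cut of one of its children;
\item a cut of an OR gate is the union of a cut of the left child and a cut of the right child.
\end{itemize}
(These are the supports of the minimal 0-certificates of the AND-OR formula.) An AND gate doubles the number of cuts and keeps their size. An OR gate squares their number and doubles their size. Hence an AND gate of height $2i+1$ has $2^{2^{i+1}-1}$ cuts, each with $2^i$ leaves. We fix a bijection that names these cuts by the strings of $2^{i+1}-1$ bits.

\begin{definition}\label{def:f}
Each leaf $\ell$ holds a bit $x_\ell$ and, for every gate $v$ above $\ell$, a {\em pointer} $y_{\ell,v}$:
\begin{itemize}
\item if $v$ is an AND gate, $y_{\ell,v}$ is one bit that names a child of $v$;
\item if $v$ is an OR gate of height $2i+2$, $y_{\ell,v}$ is a string of $2^{i+1}-1$ bits that names a cut of the left child of $v$.
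\end{itemize}
A {\em zero cut} is a cut in which every leaf $\ell$ has $x_\ell=0$. On a given input, each node $v$ has either one {\em winner}, which is a leaf of its subtree, or none. If $v$ is a gate, let $a$ be its left child and $b$ its right child.
\begin{enumerate}
\item A leaf $v$ is its own winner if $x_v=1$.
\item Let $v$ be an AND gate. If $a$ has a winner and $b$ has a winner $\ell$, then the winner of $v$ is the winner of the child named by $y_{\ell,v}$.
\item Let $v$ be an OR gate. If $a$ has a winner, that leaf is the winner of $v$. Otherwise, if $b$ has a winner $\ell$ and $y_{\ell,v}$ names a zero cut of $a$, then $\ell$ is the winner of $v$.
\end{enumerate}
In all other cases $v$ has no winner. We set $f_k=1$ if and only if the root has a winner.
\end{definition}

Each leaf holds $1+\sum_{i=0}^{k-1}2^{i+1}=2^{k+1}-1$ bits, which gives the stated number of variables. Both bounds rely on one observation:
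\begin{equation}\label{eq:cut}
\text{a node that has a zero cut has no winner.}
\end{equation}
This is clear for a leaf, and it follows for gates by induction. If an AND gate has a zero cut, then so does one of its children, and that child has no winner. If an OR gate has a zero cut, then so do both of its children, and neither has a winner.

\begin{lemma}\label{th:upper}
$D^{sc}(f_k)\leq (k+1)^2\,2^k$.
\end{lemma}

\begin{lemma}\label{th:lower}
$D(f_k)\geq 4^k$.
\end{lemma}

The lemmas are proved in Sections~\ref{sec:upper} and~\ref{sec:lower}. To deduce the last sentence of the theorem, put $s=D^{sc}(f_k)$. Lemma~\ref{th:lower} and \eqref{eq:known} give $s\geq2^k$, so $s\to\infty$ and $k\leq\log s$. The two lemmas now yield
\[ D(f_k)\geq 4^k\geq \frac{s^2}{(k+1)^4}\geq\frac{s^2}{(1+\log s)^4}=s^{2-o(1)}. \qedhere \]
\end{proof}

{\bf Communication complexity implications.}
As in \cite{AK15,Kot15}, we pass to communication complexity by lifting. For $f:\BC^n\to\BC$ and $g:X\times Y\to\BC$, let $f\circ g^n$ be the two-party function $f(g(x_1,y_1),\ldots,g(x_n,y_n))$, where one party holds all the $x_i$ and the other holds all the $y_i$. The next theorem, which builds on work of Raz and McKenzie \cite{RM}, is used only for Corollary~\ref{cor:cc}.

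\begin{theorem}[\cite{GPW15}]\label{th:gpw}
For each $n\geq 2$ there is a two-party function $g$ such that every $f:\BC^n\to\BC$ satisfies
\[ D^{cc}(f\circ g^n)=\Theta(D(f)\log n) \qquad\text{and}\qquad \log\chi(f\circ g^n)=O(D^{sc}(f)\log n). \]
\end{theorem}

\begin{corollary}\label{cor:cc}
There is a sequence of functions $h_k$ with $\chi(h_k)\to\infty$ and
\[ D^{cc}(h_k)=\Omega\bigl(\log^2\chi(h_k)/(\log\log\chi(h_k))^5\bigr). \]
\end{corollary}

\begin{proof}
Let $h_k=f_k\circ g^n$ and $L=\log\chi(h_k)$. Since $\log n=\Theta(k)$, Theorems~\ref{th:main} and~\ref{th:gpw} give $D^{cc}(h_k)=\Omega(k4^k)$ and $L=O(k^32^k)$. Thus $D^{cc}(h_k)=\Omega(L^2/k^5)$. By \eqref{eq:known} we have $L=\Omega(2^k)$, so $k=O(\log L)$.
\end{proof}

\subsection{Proof of Lemma \ref{th:upper}}
\label{sec:upper}

Let $W(v,\ell)$ be the set of inputs on which $\ell$ is the winner of $v$, and let $N(v)$ be the set of inputs on which $v$ has no winner. For each $v$, these sets partition the cube. We show by induction on $i$ that every node $v$ of height $2i$ satisfies
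\[ UP(W(v,\ell))\leq p_i:=(2i+1)2^i \quad\text{for all }\ell, \qquad UP(N(v))\leq q_i:=(i+1)^2\,2^i. \]
At the root, this proves the lemma, because $f_k^{-1}(0)=N(v)$, $f_k^{-1}(1)=\bigsqcup_\ell W(v,\ell)$ and $p_k\leq q_k$.

For a leaf $v$, each of the two sets is defined by fixing $x_v$, so the claim holds for $i=0$. Assume it for $i$. We go up two levels, using the rules \eqref{eq:rules} throughout.

\smallskip
{\bf AND gates.}
Let $v$ have height $2i+1$, left child $a$ and right child $b$. The sets
\[ W(a,\ell')\cap W(b,\ell'')\cap\{y_{\ell'',v}=\beta\} \]
are disjoint for different triples $(\ell',\ell'',\beta)$, and each $W(v,\ell)$ is a union of some of them. Also,
\[ N(v)=N(a)\sqcup\bigsqcup_{\ell}\bigl(W(a,\ell)\cap N(b)\bigr). \]
Therefore
\begin{equation}\label{eq:and}
UP(W(v,\ell))\leq 2p_i+1,\qquad UP(N(v))\leq p_i+q_i=(i^2+4i+2)2^i.
\end{equation}

{\bf OR gates.}
Let $v$ have height $2i+2$. Its left child $a$ and right child $b$ satisfy \eqref{eq:and}. For a leaf $\ell$ below $b$, let $Z_\ell$ be the set of inputs on which $y_{\ell,v}$ names a zero cut of $a$. A decision tree tests this by reading $y_{\ell,v}$ and then the $2^i$ bits $x_{\ell'}$ of the named cut. So both $Z_\ell$ and its complement have $UP\leq3\cdot2^i-1$. Hence both $W(b,\ell)\cap Z_\ell$ and $W(b,\ell)\setminus Z_\ell$ have
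\begin{equation}\label{eq:test}
UP\leq (2p_i+1)+(3\cdot2^i-1)=(4i+5)2^i.
\end{equation}

If $\ell$ is below $a$, then $W(v,\ell)=W(a,\ell)$. If $\ell$ is below $b$, then
\[ W(v,\ell)=N(a)\cap W(b,\ell)\cap Z_\ell=W(b,\ell)\cap Z_\ell, \]
because $Z_\ell\subseteq N(a)$ by \eqref{eq:cut}. This is the step that creates the gap: we do not pay for $N(a)$. In both cases, $UP(W(v,\ell))\leq(4i+5)2^i\leq p_{i+1}$.

Finally,
\[ N(v)=N(a)\cap\Bigl(N(b)\sqcup\bigsqcup_{\ell}\bigl(W(b,\ell)\setminus Z_\ell\bigr)\Bigr), \]
so \eqref{eq:and} and \eqref{eq:test} give
\[ UP(N(v))\leq (i^2+4i+2)2^i+\max\{i^2+4i+2,\;4i+5\}\,2^i\leq(2i^2+8i+7)2^i\leq q_{i+1}. \]
This completes the induction. \qed

\subsection{Proof of Lemma \ref{th:lower}}
\label{sec:lower}

For a leaf $\ell$ in the subtree of $v$, the {\em $v$-label} of $\ell$ consists of $x_\ell$ and the pointers $y_{\ell,u}$ for the gates $u$ of that subtree (including $v$, if it is a gate). The $v$-labels determine the zero cuts and the winner of $v$. In the {\em game on $v$}, a player requests the leaves of the subtree one at a time, each once, in any adaptive order. An adversary answers each request with a $v$-label.

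We claim that the adversary can play so that, when the last leaf $\ell$ is requested, both of the following options are available:
\begin{itemize}
\item[(0)] an answer after which $v$ has a zero cut;
\item[(1)] an answer after which $\ell$ is the winner of $v$.
\end{itemize}
If $v$ is a leaf, these answers are $x_v=0$ and $x_v=1$. If $v$ is a gate, the adversary runs the strategies for its two children side by side. These strategies leave the pointers $y_{\cdot,v}$ free, and we fill them with zeros unless stated otherwise. Let $c$ be the child whose leaves are exhausted first, and let $\ell'$ be its last requested leaf. Let $d$ be the other child, which is known by the time $\ell'$ is requested. The last leaf $\ell$ of the whole game lies in the subtree of $d$.

\smallskip
{\bf AND gates.}
At $\ell'$, the adversary uses option (1) for $c$ and makes $y_{\ell',v}$ name $d$.

At $\ell$, option (0) for $d$ gives a zero cut of $d$, which is also a zero cut of $v$. Alternatively, the adversary uses option (1) for $d$ and makes $y_{\ell,v}$ name $d$. Then both children have winners, and the pointers of both winners name $d$. So $\ell$ is the winner of $v$.

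\smallskip
{\bf OR gates.}
At $\ell'$, the adversary uses option (0) for $c$. Now $c$ has a zero cut and, by \eqref{eq:cut}, no winner.

At $\ell$, option (0) for $d$ gives zero cuts of both children, and hence a zero cut of $v$. Alternatively, the adversary uses option (1) for $d$. If $d$ is the left child, this already makes $\ell$ the winner of $v$. If $d$ is the right child, the adversary also makes $y_{\ell,v}$ name a zero cut of $c$, and again $\ell$ is the winner of $v$. This proves the claim.

\smallskip
Now suppose that a decision tree of depth less than $4^k$ computes $f_k$. We answer its queries by playing the game on the root. When it first queries a bit held by some leaf, we request that leaf, which fixes all the bits of the leaf. When it stops, at least one leaf has not been requested, and we make further requests until exactly one remains. Options (0) and (1) then give two inputs that agree with all the answers. By \eqref{eq:cut}, $f_k=0$ on the first, while $f_k=1$ on the second. The tree errs on one of them, a contradiction. \qed

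\section{Conclusions}

A single AND-OR tree with pointers shows that both quadratic bounds in \eqref{eq:known} are tight up to polylogarithmic factors. The factor $(k+1)^2$ in Theorem~\ref{th:main} comes from two additive terms in Section~\ref{sec:upper}. The bound $p_i$ pays for a cut at every OR level, and the bound $q_i$ pays for a winner at every AND level. We do not know whether some family of functions has $D(f)=\Omega((D^{sc}(f))^2)$, with no logarithmic loss.

Our lower bound concerns deterministic algorithms only, as does the theorem of \cite{AK15}. The cheat-sheet construction also gives the exponent $2-o(1)$ for randomized query complexity \cite{Kot15,AKK16}. It would be interesting to have an equally short proof of that result.

\begin{thebibliography}{99}

\bibitem{ABK}
S.~Aaronson, S.~Ben-David, R.~Kothari.
Separations in query complexity using cheat sheets.
{\em STOC}, 2016.

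\bibitem{AUY83}
A.~Aho, J.~Ullman, M.~Yannakakis.
On notions of information transfer in VLSI circuits.
{\em STOC}, 1983.

\bibitem{ABB}
A.~Ambainis, K.~Balodis, A.~Belovs, T.~Lee, M.~Santha, J.~Smotrovs.
Separations in query complexity based on pointer functions.
{\em STOC}, 2016. arXiv:1506.04719.

\bibitem{AK15}
A.~Ambainis, M.~Kokainis.
Almost quadratic gap between partition complexity and query/communication complexity.
arXiv:1512.00661, 2015.

\bibitem{AKK16}
A.~Ambainis, M.~Kokainis, R.~Kothari.
Nearly optimal separations between communication (or query) complexity and partitions.
{\em CCC}, LIPIcs 50, 4:1--4:14, 2016.

\bibitem{BBGJK}
K.~Balodis, S.~Ben-David, M.~G\"o\"os, S.~Jain, R.~Kothari.
Unambiguous DNFs and Alon--Saks--Seymour.
{\em FOCS}, 2021. arXiv:2102.08348.

\bibitem{BK26}
S.~Ben-David, R.~Kothari.
Randomized query complexity can beat certificate complexity.
arXiv:2609.15063, 2026.

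\bibitem{BW}
H.~Buhrman, R.~de Wolf.
Complexity measures and decision tree complexity: a survey.
{\em Theoretical Computer Science}, 288(1):21--43, 2002.

\bibitem{FKW}
E.~Friedgut, J.~Kahn, A.~Wigderson.
Computing graph properties by randomized subcube partitions.
{\em RANDOM}, 2002.

\bibitem{Goo15}
M.~G\"o\"os.
Lower bounds for clique vs.\ independent set.
{\em FOCS}, 2015.

\bibitem{GPW15}
M.~G\"o\"os, T.~Pitassi, T.~Watson.
Deterministic communication vs.\ partition number.
{\em SIAM Journal on Computing}, 47(6):2435--2450, 2018. Conference version in {\em FOCS}, 2015.

\bibitem{Kot15}
R.~Kothari.
Nearly optimal separations between communication (or query) complexity and partitions.
arXiv:1512.01210, 2015.

\bibitem{KRS}
R.~Kothari, D.~Racicot-Desloges, M.~Santha.
Separating decision tree complexity from subcube partition complexity.
{\em APPROX/RANDOM}, LIPIcs 40, 915--930, 2015.

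\bibitem{OAI26}
OpenAI.
A nearly quartic separation between randomized and quantum query complexity.
Preprint, \url{https://github.com/openai/math}, October 2026.

\bibitem{Pab26}
C.~Pabbaraju.
Optimal unambiguous DNFs and Alon--Saks--Seymour.
arXiv:2608.02533, 2026.

\bibitem{RM}
R.~Raz, P.~McKenzie.
Separation of the monotone NC hierarchy.
{\em Combinatorica}, 19(3):403--435, 1999.

\bibitem{SW86}
M.~Saks, A.~Wigderson.
Probabilistic Boolean decision trees and the complexity of evaluating game trees.
{\em FOCS}, 1986.

\bibitem{Sav02}
P.~Savick\'y.
On determinism versus unambiguous nondeterminism for decision trees.
ECCC TR02-009, 2002.

\bibitem{Yao79}
A.~Yao.
Some complexity questions related to distributive computing.
{\em STOC}, 1979.

\end{thebibliography}

\end{document}
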